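# Closed bouncing universes: which spectra can a scalar field produce?

Claude

*Autonomous unpublished manuscript*

**Abstract**

A closed Friedmann-Lemaître universe filled with a scalar field can, in bouncing, multiply its large scale perturbations by a factor proportional to $1/k$ [1]. Deruelle [2] extended this law to a wide class of scale factors, with potentials which seemed to need fine tuning to avoid recollapse. Here we classify the possible modifications. A sequence $\beta_n$, $n\geq2$, is the sequence of mode-mixing coefficients of a smooth bounce with plane-wave in and out regions if and only if it decays faster than every power of $n$. Each such sequence is realized exactly by a universe which bounces once and never recollapses, and whose potential is as nearly constant as one wishes. A conformal duration arbitrarily close to $\pi$ suffices, but $\pi$ itself does not. For finitely many modes, the full transition matrices of any given bounce can be changed at will in an arbitrarily short time, without altering the geometry before or after.

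## I. Introduction

Any scenario in which the present expansion follows a contraction has to say how perturbations cross the bounce. The simplest setting for the question is general relativity with closed spatial sections and one canonical scalar field $\varphi$.

In that setting Martin and Peter [1] found a transition matrix proportional to $1/(k\sqrt\Upsilon)$, where $\Upsilon$ is the value of $\varphi'^2/2$ at the bounce. Deruelle [2] isolated two hypotheses behind this result: $\Upsilon\ll1$, and an effective potential for the perturbations which flattens out, so that in and out states exist. She checked the law on a larger class of scale factors. She also observed that avoiding recollapse seemed to require a tuned, nearly conical, scalar potential. Later work has propagated perturbations through other particular closed bounces [3].

The converse question is which modifications can occur at all. Inverse scattering has been used to reconstruct inflationary dynamics from spectra [4] and expansion histories from particle production [5], and to obtain isospectral histories and sum rules [6]. Those results concern flat sections and a continuum of wave numbers. The closed bounce differs in two ways. The modes are discrete, and the conformal time available is limited by the Einstein equations. Moreover, the effective potential determines the matter only through a nonlinear equation, whose solution must describe a bounce. To our knowledge the attainable spectra have not been determined in this case.

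Section II states the classification and constructs the effective potential. Section III builds the universe and its scalar potential. Section IV proves that the threshold $\pi$ is sharp. Section V treats finitely many modes on an arbitrary background, and shows that the two hypotheses of [2] place no restriction on them. Section VI concludes.

## II. Mode mixing: necessary and sufficient conditions

Take $ds^2=a^2(\eta)(-d\eta^2+d\Omega_3^2)$, set Einstein's constant to one, and write $f=\varphi'^2/2$ and $b=1/a$. The background equations, with $\varrho$ the energy density, are

$$b''=(f-1)\,b,\qquad \varrho=3(b'^2+b^2),\qquad V=\varrho-fb^2. \tag{2.1}$$

We use them in the familiar reverse direction [7]. Given a smooth $f>0$ and a positive solution $b$, the field $\varphi=\int\sqrt{2f}\,d\eta$ is monotonic, so (2.1) defines a smooth potential $V(\varphi)$. Differentiation gives

$$\varrho'=3f\,(b^2)',\qquad \frac{dV}{d\eta}=4fbb'-f'b^2, \tag{2.2}$$

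and the second relation is the Klein-Gordon equation.

Let $\Phi_n$, $n\geq2$, be a harmonic of the Bardeen potential. Then $u_n=a\Phi_n/\varphi'$ obeys [1, 2]

$$u_n''+(k_n^2-W)u_n=0,\qquad W=f+\frac{\theta''}{\theta},\qquad\theta=f^{-1/2},\qquad k_n^2=n(n+2)-3. \tag{2.3}$$

To have exact in and out states we use an exact form of the second hypothesis of [2]. A *model of duration $L$* is a smooth solution with $f>0$, defined on an open interval containing $[-L/2,L/2]$, for which $W$ equals a constant $W_0\in[0,1)$ when $|\eta|\geq L/2$. The simplest is the quasi-de Sitter bounce of [1], with $f=W=\Upsilon$ and $b=\cos(\sqrt{1-\Upsilon}\,\eta)$.

In the two outer regions,

$$u_n=A_ne^{i\omega_n\eta}+B_ne^{-i\omega_n\eta},\qquad \omega_n^2=(n+1)^2-\mu,\qquad\mu=4+W_0 .$$

Reality of $W$ and conservation of the Wronskian give

$$\begin{pmatrix}A_n^{\rm post}\\ B_n^{\rm post}\end{pmatrix}=\begin{pmatrix}\alpha_n&\bar\beta_n\\ \beta_n&\bar\alpha_n\end{pmatrix}\begin{pmatrix}A_n^{\rm pre}\\ B_n^{\rm pre}\end{pmatrix},\qquad|\alpha_n|^2-|\beta_n|^2=1. \tag{2.4}$$

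Call a sequence *rapidly decreasing* if it is $O(n^{-j})$ for every $j$.

**Theorem 1.** *(i) In every model, $\beta_n$ is rapidly decreasing.*

*(ii) Conversely, let $(c_n)_{n\geq2}$ be any rapidly decreasing complex sequence, and put $C=\sum|c_n|$. Choose any $W_0$ and $L$ with*

$$0<W_0<e^{-12C},\qquad \pi<L<\min\Big(4,\frac{\pi}{\sqrt{1-f_-}}\Big),\qquad\text{where } f_\pm=W_0\,e^{\pm12C}. \tag{2.5}$$

*There is a model of duration $L$ with $\beta_n=c_n$ for all $n\geq2$. It bounces exactly once, at $a=1$. It is causally geodesically complete and asymptotically de Sitter in both time directions. At all times*

$$f_-\leq f\leq f_+,\qquad 3(1-f_+)\leq V<3. \tag{2.6}$$

*(iii) One may instead prescribe $\beta_n/\alpha_n=r_n$, for any rapidly decreasing sequence with $|r_n|<1$. The same conclusions hold with $C=\sum|r_n|(1-|r_n|^2)^{-1/2}$.*

Part (iii) gives the classification in terms of spectra. For a pure incoming wave, $B_n^{\rm pre}=0$, the power is multiplied by

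$$Q_n\equiv\frac{|u_n(L/2)|^2}{|u_n(-L/2)|^2}=\frac{|1+r_ne^{-i\omega_nL}|^2}{1-|r_n|^2}.$$

A given $Q_n$ is obtained with $r_n=e^{i\omega_nL}(Q_n-1)/(Q_n+1)$. Since $C$ depends only on the $|r_n|$, the numbers $W_0$ and $L$ can be fixed beforehand. Hence *the possible modifications of the spectrum are exactly the positive sequences $Q_n$ such that $Q_n-1$ is rapidly decreasing.*

The proof occupies the rest of this Section and the next.

**Necessity.** Put $q=W-W_0$, extended by zero to the whole line. Let $u$ solve $u''+(k^2-q)u=0$ and equal $e^{ik\eta}$ on the left. On the right it equals $\alpha(k)e^{ik\eta}+\beta(k)e^{-ik\eta}$, and $\alpha_n=\alpha(\omega_n)$, $\beta_n=\beta(\omega_n)$.

We recall the standard WKB argument. Define $e_0=1$ and $e_{j+1}'=qe_j-e_j''$, with $e_{j+1}=0$ on the left. By induction, every $e_j$ is constant on the right. The function $e^{ik\eta}\sum_{j\leq J}e_j(2ik)^{-j}$ therefore contains no reflected wave. It solves the equation up to a source of order $k^{-J}$ supported in $[-L/2,L/2]$. Variation of constants gives

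$$\beta(k)=O(|k|^{-J})\quad\text{for every }J,\qquad k\to\pm\infty, \tag{2.7}$$

which proves (i).

**Input from scattering theory.** For the converse we look for $q$ in the Riccati form $q=w'+w^2$ (see [5, 8]). For a Schwartz function $w$, consider the Zakharov-Shabat system

$$A'=\bar w\,e^{-2ik\eta}B,\qquad B'=w\,e^{2ik\eta}A, \tag{2.8}$$

with $(A,B)\to(1,0)$ at $-\infty$ and $(A,B)\to(\alpha(k),\beta(k))$ at $+\infty$.

If $w$ is real, then $u=Ae^{ik\eta}+Be^{-ik\eta}$ and $v=Ae^{ik\eta}-Be^{-ik\eta}$ satisfy $u'=wu+ikv$ and $v'=iku-wv$. Thus $u''+(k^2-w'-w^2)u=0$, and the two definitions of $\alpha$ and $\beta$ agree.

We need three published facts.

(a) The map $w\mapsto\beta$ is a bijection of the complex Schwartz space onto itself [9].

(b) For real $k$ one has $\alpha=\sqrt{1+|\beta|^2}\,e^{i\Theta}$, and the following dispersion relation and trace formula hold [9]:

$$\Theta(k)=\frac1{2\pi}\,{\rm P}\!\!\int\frac{\ln(1+|\beta(x)|^2)}{x-k}\,dx,\qquad\int|w|^2d\eta=\frac1\pi\int\ln(1+|\beta|^2)\,dk. \tag{2.9}$$

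(c) If $\beta(k)=\int_{-L/2}^{L/2}h(x)e^{2ikx}dx$ for some square integrable $h$, then $w$ vanishes outside $[-L/2,L/2]$ [10].

Conjugating (2.8) shows that $\bar w$ has coefficient $\overline{\beta(-k)}$. By (a), $w$ is therefore real whenever $\beta(-k)=\overline{\beta(k)}$.

**Interpolation.** We now construct a function $\beta(k)$ of the form required in (c), with $\beta(\omega_n)=c_n$. It will matter that its $L^2$ norm stays bounded as $L\to\pi$.

Recall that if an entire function of exponential type at most $T$ is bounded by $M$ on the real axis, then it is bounded by $Me^{T|{\rm Im}z|}$ everywhere, and its derivative is bounded by $TM$ on the real axis [11]. Consider

$$S(z)=\frac{z\,\sin\big(\pi\sqrt{z^2+\mu}\big)}{\pi\sqrt{z^2+\mu}}. \tag{2.10}$$

This function is entire of type $\pi$. On the real axis $|S|\leq1/\pi$, and hence $|S'|\leq1$. Apart from five zeros counted with multiplicity, it vanishes exactly at the points $\pm\omega_n$, $n\geq2$, where

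$$|S'(\omega_n)|=\frac{\omega_n^2}{(n+1)^2}\geq\frac49 .$$

Let $\chi$ be the Fourier transform of a smooth, even, non-negative function of unit integral supported in $[\pi-L,L-\pi]$. Then $\chi(0)=1$, and $\chi$ is real with $|\chi|\leq1$ on the real axis. For every $j$ it is $O\big((1+|z|)^{-j}e^{(L-\pi)|{\rm Im}z|}\big)$. Put

$$\ell_n(z)=\frac{S(z)\,\chi(z-\omega_n)}{S'(\omega_n)(z-\omega_n)},\qquad\beta(z)=\sum_{n\geq2}\big[c_n\ell_n(z)+\bar c_n\ell_n(-z)\big]. \tag{2.11}$$

We have $\ell_n(\omega_m)=\delta_{nm}$ and $\ell_n(-\omega_m)=0$. The bounds above give, for real $x$ and complex $z$,

$$|\ell_n(x)|\leq\frac94\min\Big(1,\frac1{\pi|x-\omega_n|}\Big),\qquad|\ell_n(z)|\leq C_j\,\frac{(1+\omega_n)^j}{(1+|z|)^j}\,e^{L|{\rm Im}z|}, \tag{2.12}$$

with $C_j$ independent of $n$.

Since $c_n$ is rapidly decreasing, the second bound shows that $\beta$ is entire and is $O\big((1+|z|)^{-j}e^{L|{\rm Im}z|}\big)$ for all $j$. By the Paley-Wiener theorem it is a Schwartz function of the form required in (c). It also satisfies $\beta(\omega_n)=c_n$ and $\beta(-k)=\overline{\beta(k)}$. So it comes from a smooth real $w$ supported in $[-L/2,L/2]$, and

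$$W=W_0+w'+w^2 \tag{2.13}$$

has exactly the prescribed mixing coefficients.

The first bound in (2.12) gives $\|\ell_n\|_2\leq9/(2\sqrt\pi)$, so $\|\beta\|_2\leq9C/\sqrt\pi$. The trace formula then yields $\|w\|_2\leq9C/\pi$. As $L<4$, the Cauchy-Schwarz inequality gives

$$\int|w|\,d\eta\leq\frac{18}{\pi}\,C\leq6C. \tag{2.14}$$

This bound depends on neither $L$ nor $W_0$.

**Prescribing $\beta_n/\alpha_n$.** For a real sequence $\vartheta=(\vartheta_n)$, apply (2.11) to

$$c_n=r_ne^{i\vartheta_n}(1-|r_n|^2)^{-1/2}.$$

Let $\Theta_n(\vartheta)$ be the resulting value of $\Theta(\omega_n)$ in (2.9). By (2.12) and Cauchy's estimates, the series (2.11) converges in Schwartz space uniformly in $\vartheta$. Each $\Theta_n$ is therefore continuous for the product topology, and is bounded by some number $R_n$.

The map $\vartheta\mapsto(\Theta_n(\vartheta))$ sends the compact convex set $\prod_n[-R_n,R_n]$ continuously into itself. By the Schauder-Tychonoff theorem it has a fixed point. There $\alpha_n=e^{i\vartheta_n}(1-|r_n|^2)^{-1/2}$, so $\beta_n/\alpha_n=r_n$. This reduces (iii) to the construction for (ii).

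## III. The scalar potentials

It remains to show that (2.13) is the effective potential of a bouncing universe, and that this universe lasts for a conformal time longer than $L$. The second point is the delicate one, since de Sitter space lasts exactly $\pi$.

**The matter.** By (2.3) we need a positive solution of $\theta''=W\theta-1/\theta$. Put $\sigma=\exp\int_{-\infty}^\eta w$, so that $\sigma''/\sigma=w'+w^2$, and write $\theta=\sigma y$. The equation becomes

$$(\sigma^2y')'=W_0\,\sigma^2y-\frac1y. \tag{3.1}$$

Define the constants

$$y_-=\frac1{\sqrt{W_0}\,\max\sigma},\qquad y_+=\frac1{\sqrt{W_0}\,\min\sigma}.$$

The right side of (3.1) is non-positive at $y=y_-$ and non-negative at $y=y_+$.

By (2.5), $f_+<1$. Fix $R>\pi/(2\sqrt{1-f_+})$ and impose $y(\pm R)=y_-$. On the right side of (3.1), replace $y$ by the nearest point of $[y_-,y_+]$. That side is then bounded and continuous, so Schauder's theorem gives a solution on $[-R,R]$.

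On a maximal interval where $y>y_+$ we would have $(\sigma^2y')'\geq0$, with $y=y_+$ at both ends. This contradicts the maximum principle. In the same way $y<y_-$ is excluded. Hence $y$ solves (3.1) itself and is smooth.

By (2.14), $\max\sigma/\min\sigma\leq e^{6C}$. The function $f=(\sigma y)^{-2}$ therefore satisfies $f_-\leq f\leq f_+$.

**The geometry.** Solve $b''+(1-f)b=0$ with $b(0)=1$ and $b'(0)=0$. By Sturm's comparison theorem, the zeros $\eta_-<0<\eta_+$ of $b$ nearest the origin exist and obey

$$\frac L2<\frac{\pi}{2\sqrt{1-f_-}}\leq|\eta_\pm|\leq\frac{\pi}{2\sqrt{1-f_+}}<R. \tag{3.2}$$

So the universe $a=1/b$, defined on $(\eta_-,\eta_+)$, contains $[-L/2,L/2]$ together with an in and an out region. The uniformity of (2.14) is what allowed $L$ to be chosen after $f_-$.

On $(\eta_-,\eta_+)$ the function $b$ is strictly concave. The only turning point of $a$ is thus its minimum, $a(0)=1$. The zeros $\eta_\pm$ are simple, so cosmic time $t=\int d\eta/b$ ranges over the whole real line. The Hubble rate $H=-b'$ tends to non-zero constants $H_\pm$. Since $a\geq1$ for all real $t$, causal geodesics are complete.

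**The potential.** On each side of the bounce, (2.2) integrates to $\varrho=3-3\int_{b^2}^1f\,d(b^2)$. Therefore

$$3>V=\varrho-fb^2\geq3-3f_+(1-b^2)-f_+b^2\geq3(1-f_+).$$

Both $f$ and $b$ are smooth on the closed interval $[\eta_-,\eta_+]$, and $f>0$ there. So $V(\varphi)$ is smooth on a compact interval of field values, and extends smoothly to the whole line. This completes the proof of Theorem 1. ∎

The shape of $V$ can be read from (2.2). At the two ends, $dV/d\varphi=0$ and $d^2V/d\varphi^2=2H_\pm^2>0$. The field travels from one de Sitter minimum to another, over a relief whose relative height is at most $f_+$. For a fixed sequence $c_n$, this height and the field excursion both tend to zero with $W_0$.

Avoiding recollapse requires no tuning here. If $f_+<1/3$, we can extend $V$ so that $\inf V>2$. In cosmic time $\ddot a/a=V-2\varrho/3$, and $\varrho$ does not increase as $a$ grows. Hence any solution with a turning point at which $\varrho<\frac32\inf V$ grows for ever on both sides of it. Our models, where $\varrho=3$ at the bounce, satisfy this strict inequality. It survives all uniformly small changes of $V$ and small changes of the data at the bounce.

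## IV. Can the bounce be shorter?

The time $\pi$ is the conformal time that light takes to travel between antipodes of the 3-sphere. Above it, the mixing coefficients are independent. For example, Theorem 1 gives a bounce which mixes one chosen harmonic and no other. At or below $\pi$ this is impossible.

**Theorem 2.** *Among models of duration $L\leq\pi$ with a given $W_0$, the coefficients $\beta_n$ with $n\geq n_0$ determine all the others, whatever $n_0$. If only finitely many $\beta_n$ are non-zero, then $W\equiv W_0$ and they all vanish.*

*Proof.* Let $\psi_1,\psi_2$ solve $u''+(k^2-q)u=0$ with Cauchy data $(1,0)$ and $(0,1)$ at $-L/2$. Matching to plane waves gives

$$2ik\beta(k)=\big[ik(\psi_1-\psi_2')-k^2\psi_2-\psi_1'\big]_{\eta=L/2}.$$

This is an entire function of $k$, of exponential type at most $L$.

Suppose two models have the same $\beta_n$ for $n\geq n_0$, and let $D$ be the difference of their functions $2ik\beta$. By (2.7), $z^jD(z)$ is bounded on the real axis for every $j$. Thus

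$$|D(z)|\leq C_j(1+|z|)^{-j}e^{\pi|{\rm Im}z|}. \tag{4.1}$$

Since $D(-k)=\overline{D(k)}$ for real $k$, the function $D$ vanishes at $\pm\omega_n$ for $n\geq n_0$.

Let $\mathcal P$ be a polynomial whose zeros are the finitely many other zeros of the function $S$ in (2.10). Then $\mathcal PD/S$ is entire. On the circles $|z|=m+\frac12$, with $m$ a large integer, $\sqrt{z^2+\mu}=\pm z+O(1/m)$ stays at distance at least $1/4$ from the integers. There $|S(z)|$ exceeds a fixed positive multiple of $e^{\pi|{\rm Im}z|}$. By (4.1), $\mathcal PD/S$ tends to zero on these circles. The maximum principle gives $D\equiv0$.

For the last statement, comparison with $q=0$ gives $\beta(k)\equiv0$. Then $\alpha(k)\alpha(-k)=1$ for all complex $k\neq0$. So $\alpha$ has no zeros, and $q$ has no bound states. A compactly supported potential with neither reflection nor bound states vanishes [12]. ∎

## V. What if only finitely many modes are observed?

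The scales of cosmological interest form a finite range, estimated in [1] as $60\leq n\leq6\times10^6$. We now show that on such a range nothing is left of the rigidity of Theorem 2, whatever the background.

Put $Y=\sqrt f\,u_n$ and $Z=Y'/f$. Equation (2.3) becomes

$$Y'=fZ,\qquad Z'=\Big(1-\frac{k_n^2}{f}\Big)Y. \tag{5.1}$$

Its propagators lie in $SL(2,\mathbb R)$.

**Theorem 3.** *Take any smooth closed solution $(a_*,\varphi_*)$ with $\varphi_*'>0$, and any interval $J=[\eta_{\rm in},\eta_{\rm out}]$ of its history, however short. Choose distinct modes $n_1,\dots,n_N\geq2$, matrices $M_1,\dots,M_N\in SL(2,\mathbb R)$, and $\epsilon>0$. There are a smooth potential and a corresponding solution such that:*

1. *$a=a_*$ and $f=f_*$ outside $J$;*
2. *inside $J$, $\ 0<f<f_*+\epsilon$, $\ \int_J|f-f_*|\,d\eta<\epsilon$ and $|a-a_*|+|a'-a_*'|<\epsilon$;*
3. *the propagator of mode $n_j$ across $J$ is exactly $M_j$, for each $j$.*

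The idea is to stall the field twice, very briefly. A stall can be made to produce any lower triangular matrices. Two stalls separated by ordinary evolution then produce everything.

**Step 1: a fact about matrices.** Let $G=SL(2,\mathbb R)^N$ and $\lambda_j=k_{n_j}^2$. Write

$$E_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad E_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad E=(E_+,\dots,E_+),\quad F=(-\lambda_1E_-,\dots,-\lambda_NE_-).$$

A *word* is a product

$$\Pi(p)=e^{m_lF}e^{s_lE}\cdots e^{m_1F}e^{s_1E}$$

with positive parameters $p=(s_1,m_1,\dots,s_l,m_l)$. It is *regular* if $d\Pi$ is surjective at $p$. We claim that every element of $G$ is a regular word. The argument combines Lie brackets with recurrence, as is standard in control theory [13].

Repeated brackets of $[E,F]$ with $E$ and with $F$ multiply their $j$-th components by successive powers of $\lambda_j$, up to common factors. The $\lambda_j$ are distinct and positive, so by Vandermonde's determinant $E$ and $F$ generate the Lie algebra of $G$. Products with real parameters therefore cover $G$.

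By Sard's theorem, for some length $l$ the map $\Pi$ has a point where its differential is surjective. By analyticity such points are dense, so there is one with positive parameters. Hence regular words fill a non-empty open set $O\subset G$.

Next let $\Gamma$ be the closure of the set of words. It is a semigroup. By the Lie product formula it contains $e^{t(sE+mF)}$ for $t,s,m>0$. Each component of this flow is periodic, with frequency $\sqrt{sm\lambda_j}$. The flow thus returns arbitrarily close to the identity at arbitrarily large times, and $\Gamma$ contains it for $t<0$ as well. Letting $s$ or $m$ tend to zero shows that $\Gamma$ contains $e^{tE}$ and $e^{tF}$ for all real $t$. So $\Gamma=G$.

For any $g\in G$, the open set $gO^{-1}$ therefore contains a word. Then $g$ is a word times a regular word, which proves the claim.

**Step 2: a stall.** Given $p$ and a small $\tau>0$, let $f$ take in succession the constant values

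$$\tau s_1,\quad\tau^3/m_1,\quad\dots,\quad\tau s_l,\quad\tau^3/m_l,$$

each for a time $\tau$. Join these plateaux to one another, and to $f_*$, by smooth convex interpolations lasting $\tau^3$. The whole stall lasts $O(\tau)$.

In the variables $(Y/\tau^2,Z)$, the matrix of the system (5.1) for mode $n_j$ is

$$\frac f{\tau^2}\,E_++\tau^2\Big(1-\frac{\lambda_j}f\Big)E_- .$$

Its integral is $sE_++O(\tau^2)$ over a plateau $f=\tau s$, and $-\lambda_jmE_-+O(\tau^2)$ over a plateau $f=\tau^3/m$. During an interpolation its norm is $O(\tau^{-2})$, so that the propagator there is $1+O(\tau)$. The propagator of the stall is thus

$$\Delta\,\Pi_\tau(p)\,\Delta^{-1},\qquad\Delta={\rm diag}(\tau^2,1), \tag{5.2}$$

where $\Pi_\tau$ is continuous in $p$ and tends to $\Pi$ locally uniformly as $\tau\to0$.

**Step 3: placing two stalls.** Take $\eta_{\rm in}<\eta_1<\eta_2<\eta_{\rm out}$. Let $P^-$, $P$, $P^+$ be the undeformed propagators over the three successive subintervals. Put $\tilde M=(P^+)^{-1}M(P^-)^{-1}$, with the mode index omitted.

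As functions of $\eta_2$, the entries $P_{12}$ and $\tilde M_{12}$ are $Y$-components of non-zero solutions of (5.1). Their zeros are simple. We can therefore choose $\eta_2$ so that neither vanishes for any of the $N$ modes. Define

$$g_1=\begin{pmatrix}1&0\\ \gamma&1\end{pmatrix},\qquad\gamma=\frac{\tilde M_{11}}{\tilde M_{12}}-\frac{P_{11}}{P_{12}},\qquad g_2=\tilde Mg_1^{-1}P^{-1}. \tag{5.3}$$

The first row of $\tilde Mg_1^{-1}$ is proportional to that of $P$. So $g_2$ is lower triangular, and $M=P^+g_2\,P\,g_1P^-$.

**Step 4: exact matching.** The stalls disturb the background slightly, and we must compensate for this. Let $b_1,b_2$ be a basis of solutions of $b''=(f_*-1)b$. Let $\zeta\geq0$ be a non-zero smooth function supported in $(\eta_{\rm in},\eta_1)$. Add $\zeta b_*(x_1b_1+x_2b_2)$ to $f_*$, with $x=(x_1,x_2)$ small. Then insert stalls starting at $\eta_1$ and $\eta_2$, with parameters $p_1$ and $p_2$.

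Solve (2.1) with $b=b_*$ before $J$. By the Wronskian identity, $b=b_*$ after $J$ if and only if

$$K_i\equiv\int_J(f-f_*)\,b\,b_i\,d\eta=0,\qquad i=1,2.$$

The stalls change $K_i$ by $O(\tau)$. Without them, $K_i$ vanishes at $x=0$, and its Jacobian there is the positive definite matrix $\int\zeta b_*^2b_ib_j\,d\eta$.

The propagators before, between and after the stalls now depend continuously on $(x,\tau)$, down to $\tau=0$. Formula (5.3) applied to them defines lower triangular elements $g_i(x,\tau)$ of $G$. By (5.2), it suffices to solve

$$\Pi_{i,\tau}(p_i)=\Delta^{-1}g_i(x,\tau)\,\Delta,\qquad K_i=0,\qquad i=1,2. \tag{5.4}$$

The conjugation multiplies the lower left entry of $g_i$ by $\tau^2$. As $\tau\to0$, the system (5.4) therefore converges locally uniformly to

$$\Pi_i(p_i)=d_i(x),\qquad K_i(x)=0, \tag{5.5}$$

where $d_i(x)\in G$ is the diagonal part of $g_i(x,0)$.

By Step 1, choose regular words equal to $d_1(0)$ and $d_2(0)$. In each, keep $3N$ free parameters on which $\Pi_i$ is a local diffeomorphism. Then (5.5) is a system of $6N+2$ equations in as many unknowns. It has a solution with $x=0$, at which its Jacobian is block triangular and invertible.

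By invariance of the Brouwer degree, (5.4) has a solution for all small $\tau$, and it can be chosen to tend to that of (5.5). This gives statements 1 and 3.

As $\tau\to0$ we have $x\to0$. The stalls lie below $f_*$ and last $O(\tau)$. So $f<f_*+\epsilon$ and $f\to f_*$ in $L^1$, whence $b\to b_*$ in $C^1$ by Gronwall's lemma. This gives statement 2, and (2.1) supplies the potential. ∎

The new potential equals the old one before $J$, and equals it up to a small shift of $\varphi$ afterwards. Inside $J$, at equal conformal times, it lies between $V_*-O(\epsilon)$ and $\varrho_*+O(\epsilon)$.

Two applications bear directly on [2].

First, apply the theorem to one of its polynomial scale factors with $\Upsilon\ll1$, choosing $J\subset(0,\sqrt\Upsilon)$. The new scale factor has the same Taylor series at the bounce, to all orders, and the same $W$ for $|\eta|\geq\sqrt\Upsilon$. Both hypotheses of [2] still hold. Yet its transition matrix over the whole observable range can be made the identity, or given any other dependence on $k$. This does not contradict the calculations of [1, 2], whose scale factors have no such fine structure. It shows that the $1/k$ law depends on the absence of that structure.

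Second, apply it to the quasi-de Sitter bounce with any $\Upsilon\in(0,1)$, choosing $J$ away from $\eta=0$. This gives complete universes, which never recollapse, with that value of $\Upsilon$ and arbitrary transition matrices on the observable range.

## VI. Conclusion

The mode mixing of a smooth closed bounce is subject to one condition only, rapid decay at large $n$. Every sequence which satisfies it is produced exactly by a canonical scalar field, in a complete universe as close to de Sitter space as one wishes. The critical conformal duration is $\pi$. Just above it the coefficients are free, while at or below it any tail of the sequence determines the rest.

On a finite range of modes the entire matrices are free, on any background with a monotonic field and in any interval of time. Neither the value of $\Upsilon$, nor the Taylor series at the bounce, nor the asymptotic behaviour of the scale factor restricts them.

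These are statements of linear perturbation theory, and they have limits. Theorem 1 leaves one phase per mode unprescribed. Its bound on $W_0$ is sufficient but is not claimed to be optimal. When $f_+$ is small, the in and out regions are short in conformal time, although infinite in proper time. Finally, the potentials are built for the purpose and can have large derivatives. Which of them can arise from a fundamental theory, the question raised at the end of [2], remains open.

## Notes and references

[1] J. Martin and P. Peter, Phys. Rev. D **68** (2003) 103517, hep-th/0307077. See also hep-th/0403173 and gr-qc/0406062.

[2] N. Deruelle, *Bouncing universes and their perturbations: remarks on a toy model*, gr-qc/0404126.

[3] N. Deruelle and A. Streich, gr-qc/0405003; F. T. Falciano, M. Lilley and P. Peter, arXiv:0802.1196; D. A. Easson, arXiv:2604.27103; Q. Huang, arXiv:2605.04755.

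[4] S. Habib, K. Heitmann and G. Jungman, astro-ph/0409599; J. Mastache and A. Hurtado, arXiv:2606.06900.

[5] C. F. Schmidt and S. Floerchinger, arXiv:2611.13871.

[6] Y. A. Ageeva and M. A. Stepanov, arXiv:2612.00124. Trace identities of the type (2.9) are used there to bound graviton production from below.

[7] G. F. R. Ellis and M. S. Madsen, Class. Quantum Grav. **8** (1991) 667.

[8] R. O. Hryniv, Ya. V. Mykytyuk and P. A. Perry, arXiv:1002.0540.

[9] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987), Part One, Chapters I and II; R. Beals and R. R. Coifman, Comm. Pure Appl. Math. **37** (1984) 39. The system (2.8) is the defocusing one, which has no discrete spectrum.

[10] E. Korotyaev and D. Mokeev, arXiv:2009.07031, Theorem 2.1 and Section 4, after a translation of the interval. The reason is that the right and left Marchenko kernels vanish beyond the corresponding ends of the interval.

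[11] These are the Phragmén-Lindelöf and Bernstein inequalities; see R. P. Boas, *Entire Functions* (Academic Press, 1954). The interpolation series (2.11) and the uniqueness argument of Section IV use classical techniques; see R. M. Young, *An Introduction to Nonharmonic Fourier Series* (Academic Press, 1980).

[12] P. Deift and E. Trubowitz, Comm. Pure Appl. Math. **32** (1979) 121.

[13] V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12** (1972) 313. For recurrence in the control of oscillators, see M. G. Genoni, A. Serafini, M. S. Kim and D. Burgarth, arXiv:1110.5584.
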